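\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\h}{{\rm h}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R^d}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\rP}{\mathrm P}

\begin{document}

\title[Maximal functions and local Hardy spaces]{Operator-valued local Hardy spaces:\\ maximal functions and the range $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
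We characterize the operator-valued local Hardy space $\h_p(\R,\M)$ by a radial maximal function for every $0<p<\infty$, and its column version for $0<p<2$. The maximal function is measured by a distribution function defined through projections. The column result is false for $p\ge2$, and the usual $L_p(\ell_\infty)$-norm cannot be used when $p\le1$. We also extend the square function characterizations, the atomic decomposition and the duality theorem of Xia and Xiong from $p\ge1$ to all $p>0$. The main tool is a logarithmic bound for Cuculescu's projections.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction and Preliminaries}

The subject of this paper is the real variable theory of operator-valued local Hardy spaces. The scalar theory of Fefferman and Stein \cite{FS}, and its local form due to Goldberg \cite{Go}, have two basic features: they cover every exponent $p>0$, and the spaces can be recognized from a maximal function. We show that both features persist for functions with values in a semifinite von Neumann algebra $\M$.

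Following the martingale theory of Pisier and Xu \cite{PX}, Mei \cite{Mei} defined operator-valued Hardy spaces through square functions. General test functions were treated in \cite{XXX}, wavelets in \cite{HY}, and spaces of homogeneous type in \cite{FHW}. Xia and Xiong \cite{XX} introduced the local spaces $\h_p^c(\R,\M)$ and $\h_p(\R,\M)$. They identified the duals, gave general square function characterizations, and decomposed $\h_1^c$ into atoms. These works concern $p\ge1$ and rely on duality. Below $1$, results are available for martingales. Chen, Randrianantoanina and Xu \cite{CRX} obtained a decomposition into algebraic atoms, a weak form of the decomposition into ordinary atoms (with coefficients in $\ell_1$ instead of $\ell_p$), and a description of the dual space. Interpolation is studied in \cite{Ra2}.

Maximal functions present a different obstacle. Junge and Xu \cite{JX} showed that the martingale space $\mathcal H_1$ is not mapped into the maximal space $L_1(\ell_\infty)$ of Pisier and Junge \cite{Pi,Ju}. Hong, Junge and Parcet \cite{HJP} found substitutes, namely asymmetric and weak type maximal inequalities on $\mathcal H_p^c$ for $1\le p\le2$. Those inequalities bound a maximal function by a square function. A characterization also needs the opposite bound. We know of no earlier result of that kind at $p\le 1$, or for column spaces with $p<2$, and \cite{XX} names the absence of maximal function methods as one of the difficulties of the subject.

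\medskip

We now describe our four main results. The first is the maximal characterization. Let $\nu$ be the trace of $\N=L_\infty(\R)\overline\otimes\M$. For a family $u=(u_i)$ of measurable operators put
\begin{equation}\label{eq:Lambda}
\begin{split}
m_u(\la)&=\inf\big\{\nu(1-e):\ e\in\N\text{ a projection},\ \sup_i\|eu_ie\|_\infty\le\la\big\},\\
\|u\|_{\Lambda_p(\ell_\infty)}&=\Big(p\int_0^\infty\la^{p-1}m_u(\la)\,d\la\Big)^{1/p}.
\end{split}
\end{equation}
Replacing $eu_ie$ by $u_ie$ defines $\Lambda_p(\ell_\infty^c)$. These quasi-norms belong to the Lorentz type scale of Cadilhac and Ricard \cite{CR}. For commutative $\M$ both equal $\|\sup_i|u_i|\|_p$. Theorem \ref{thm:max} states that, for any Schwartz function $\phi$ with $\int\phi\neq0$,
\begin{align*}
\|f\|_{\h_p}&\approx\|(\phi_\e*f)_{0<\e\le1}\|_{\Lambda_p(\ell_\infty)},&&0<p<\infty,\\
\|f\|_{\h_p^c}&\approx\|(\phi_\e*f)_{0<\e\le1}\|_{\Lambda_p(\ell_\infty^c)},&&0<p<2.
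\end{align*}
Nontangential and grand maximal functions may be used as well. The first line follows from known results when $p>1$; its new content is the range $p\le1$, including $\h_1$. Proposition \ref{prop:sharp} shows that the second line fails for every $p\ge2$, and that $\Lambda_p(\ell_\infty)$ cannot be replaced by $L_p(\ell_\infty)$ for any $p\le1$.

The second result extends the general characterization \cite[Theorem 5.1]{XX}, for Schwartz test functions, to all $p>0$: radial, conic and wavelet square functions give equivalent quasi-norms (Theorem \ref{thm:square}). The Poisson kernel, with which \cite{XX} defines the spaces, gives the same space exactly when $p>d/(d+1)$ (Corollary \ref{cor:Poisson}).

The third result is the atomic decomposition of $\h_p^c$ for $0<p\le1$, with ordinary atoms and coefficients in $\ell_p$ (Theorem \ref{thm:atom}).

The fourth completes the duality theorem of \cite[Section 2]{XX}. For $0<p<1$,
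\[
\h_p^c(\R,\M)^*=\h_p(\R,\M)^*=\mathcal C^{d(1/p-1)}\big(\R;L_p(\M)^*\big),
\]
a vector-valued H\"older--Zygmund space (Theorem \ref{thm:dual}).

The projections in \eqref{eq:Lambda} have no relation to the dyadic filtration, whereas stopping time arguments need adapted ones. Cuculescu's construction \cite{Cu} gives adapted projections, but the usual bound for their trace is linear in a majorant of the sequence, which is too weak here. Our main new tool is a bound by the \emph{logarithm} of the majorant (Lemmas \ref{lem:log} and \ref{lem:adapt}).

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $d$, $p$ and the test functions involved. We put $\phi_\e=\e^{-d}\phi(\cdot/\e)$ and $f(\varphi)=\int f\varphi$.

Let $\D_j$ be the set of dyadic cubes of side $2^{-j}$, and $\D=\bigcup_{j\ge0}\D_j$. The letters $I,J,K,R$ denote cubes of $\D$. We write $c_I$, $l(I)$, $\widehat I$ and $\kappa I$ for the center, side length, parent and concentric dilate of $I$. Let $\rho(I,J)$ be the least $\kappa\ge1$ with $I\subset\kappa J$. Then $\rho(I,J)\le\rho(I,K)\rho(K,J)$, and
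\[
\rho(I,J)=\frac{l(I)+2|c_I-c_J|_\infty}{l(J)}\quad\text{if } l(J)\le l(I).
\]
Summing one generation at a time gives, for $\alpha>d$,
\begin{equation}\label{eq:sums}
\sum_{J:\,l(J)\le l(I)}|J|\rho(I,J)^{-\alpha}\lesssim|I|,\qquad
\sum_{I:\,l(I)\ge l(J)}|I|\rho(I,J)^{-\alpha}\lesssim|J|.
\end{equation}
Given $p$, we fix $\theta=\frac12\min(p,1)$, an integer $M\ge(d+2)/\theta$, and
\[
N=M+d+1,\qquad L=2N+d+1.
\]
Note that $Np>2d$. We shall use the following elementary fact. If $m\ge0$ is nonincreasing on $(0,\infty)$, then each of the functions
\begin{equation}\label{eq:hardy}
\widetilde m(\la)=\sum_{l\ge0}(l+1)m(2^l\la),\qquad
\sup_{\mu\ge\la}\Big(\frac\mu\la\Big)^\theta m(\mu),\qquad
\frac1{\la^2}\int_0^\la\mu\,m(\mu)\,d\mu
\end{equation}
has integral $\lesssim\int_0^\infty\la^{p-1}m(\la)d\la$ against $\la^{p-1}d\la$. For the third one this requires $p<2$.

\subsection{Noncommutative $L_p$-spaces}
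Let $\tau$ be a normal semifinite faithful trace on $\M$, and $L_0(\M)$ the algebra of measurable operators; see \cite{FK}. For $x\in L_0(\M)$ put $n_x(\la)=\tau(\one_{(\la,\infty)}(|x|))$ and $\rk x=n_x(0)$. The rank is subadditive and does not increase under multiplication, and $n_{x+y}\le n_x+\rk y$. We have $\|x\|_p^p=p\int_0^\infty\la^{p-1}n_x(\la)d\la$. This expression is subadditive for $p\le1$, and
\begin{equation}\label{eq:holder}
\|x\|_p\le(\rk x)^{1/p-1/2}\|x\|_2,\qquad 0<p\le2.
\end{equation}
The same notation is used in $\N$. An unmarked norm $\|\cdot\|$ of an operator is the operator norm. We often use the inequality $|\int kF\,d\mu|^2\le\int|k|\,d\mu\int|k||F|^2d\mu$, for scalar $k$ and operator-valued $F$.

Most arguments treat two cases at once. For a projection $e$ we write
\[
x[e]=xe\quad\text{in the \emph{column case}},\qquad x[e]=exe\quad\text{in the \emph{mixed case}},
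\]
and $m_u$ is defined by \eqref{eq:Lambda} with $u_i[e]$. The norms of $x[e]$ increase with $e$, and $\rk(x[e]-x[e'])\le2\rk(e-e')$. Moreover,
\begin{equation}\label{eq:cut}
n_{x[e]}\le n_x\le n_{x[e]}+2\tau(1-e),\qquad
\|x[e]\|_2^2\le\int_0^\la2\mu\,n_x(\mu)\,d\mu\quad\text{if }\|x[e]\|\le\la.
\end{equation}

\subsection{Test functions and wavelets}
Let $\B_I$ be the set of $\varphi\in C^L(\R)$ such that
\[
|D^\alpha\varphi(s)|\le|I|^{-1}l(I)^{-|\alpha|}\big(1+|s-c_I|/l(I)\big)^{-L},\qquad|\alpha|\le L.
\]
Let $\varphi\in\B_I$ and $\psi\in\B_J$. Taylor's formula, applied to the function at the coarser scale, gives two standard estimates. If $l(J)=l(I)$, or if $l(J)<l(I)$ and the moments of $\psi$ of order less than $N$ vanish, then
\begin{equation}\label{eq:ao1}
\Big|\int\varphi\psi\Big|\lesssim|I|^{-1}\rho(I,J)^{-N}.
\end{equation}
If $l(J)>l(I)$, $\int\varphi=0$, and $K\supset I$ has the same size as $J$, then
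\begin{equation}\label{eq:ao2}
\Big|\int\varphi\psi\Big|\lesssim|J|^{-1}\frac{l(I)}{l(K)}\rho(K,J)^{-N}.
\end{equation}

We fix real, $L_2$-normalized Daubechies wavelets $w_I^\eta$ of class $C^L$, where $I\in\D$ and $\eta\in\{0,1\}^d$; see \cite{Da,Me}. The index $\eta=0$ gives the scaling functions. They have the following properties.
\begin{itemize}
\item $w_I^\eta$ is supported in $\kappa_0I$ for a fixed odd integer $\kappa_0$, and $|I|^{-1/2}w_I^\eta\in C\B_I$. If $\eta\ne0$, its moments of order at most $L$ vanish.
\item $\{w_I^\eta:I\in\D_j,\ \eta\in\{0,1\}^d\}$ and $\{w_J^0:J\in\D_{j+1}\}$ are orthonormal bases of the same space.
\item With $\Gamma=\{(I,\eta):\eta\ne0\text{ or }l(I)=1\}$, the family $(w_\ga)_{\ga\in\Gamma}$ is an orthonormal basis of $L_2(\R)$.
\end{itemize}
We write $f_I^\eta=f(w_I^\eta)$ and $f_\ga=f(w_\ga)$. In a sum over $\ga\in\Gamma$, the letter $I$ denotes the cube of $\ga$. For a family $x=(x_\ga)_{\ga\in\Gamma}$ in $L_0(\M)$ we set
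\[
\|x\|_{p,c}=\Big\|\Big(\sum_\ga|I|^{-1}\one_I\,|x_\ga|^2\Big)^{1/2}\Big\|_{L_p(\N)},
\]
understood as the supremum over finite partial sums. This is the $L_p$-quasi-norm of a column, so it is a $p$-norm when $p\le1$.

\medskip

The rest of the paper has five sections. Section \ref{sec:square} compares square functions and defines the spaces. Section \ref{sec:stop} studies stopping times, and Section \ref{sec:max} applies them to maximal functions. Atoms and duality occupy Sections \ref{sec:atom} and \ref{sec:dual}.

\section{General characterizations}\label{sec:square}

\subsection{A Peetre type inequality}
Let $(a_j)_{j\ge0}$ be a sequence of positive elements of $L_1(\N)$ with $\sum_j\|a_j\|_1<\infty$. For $J\in\D_j$ let $\bar a_J$ be the mean of $a_j$ over $J$. Put
\[
a_I^*=\sum_{l(J)\le l(I)}\rho(I,J)^{-N}\bar a_J,\qquad
T_I=\sum_{K\supset I}a_K^*,\qquad T_j=\sum_{I\in\D_j}\one_IT_I.
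\]
By \eqref{eq:sums}, $T_j\in L_1(\N)$. The next lemma replaces the pointwise Peetre maximal inequality of the scalar theory. Weighting by a negative power of a truncated square function is a familiar device; see \cite{PX,Mei,BCPY,CRX}.

\begin{lem}\label{lem:peetre}
Let $0<p<2$ and $r=p/2$. Suppose that $G_j=a_0+\dots+a_j\lesssim T_j$ for all $j$. Then
$\sup_j\|T_j\|_r\lesssim\|\sum_ja_j\|_r$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:harnack}
T_J\lesssim\rho(I,J)^NT_I\quad\text{if }l(J)\le l(I).
\end{equation}
Since $\rho$ is submultiplicative, $a_K^*\le\rho(K',K)^Na_{K'}^*$ whenever $l(K)\le l(K')$. Let $K\supset J$. If $l(K)\ge l(I)$, take for $K'$ the ancestor of $I$ of the same size as $K$; then $\rho(K',K)\le3\rho(I,J)$. If $l(K)<l(I)$, take $K'=I$; then $\rho(I,K)\le2\rho(I,J)\,l(J)/l(K)$. Summing over $K$ gives \eqref{eq:harnack}.

Fix $\delta>0$. The function $v(t)=(\delta+t)^{r-1}$ is operator decreasing. Let $F(t)=\int_0^tv$, so that $F(t)\le t^r/r$. For $0\le x\le y$ in $L_1(\N)$ we have
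\begin{equation}\label{eq:trace}
\nu(yv(y))-\nu(xv(x))\le\nu\big((y-x)v(y)\big)\le\nu(F(y))-\nu(F(x)).
\end{equation}
The first inequality follows from $v(y)\le v(x)$. The second follows from the formula
\[
\nu(F(y))-\nu(F(x))=\int_0^1\nu\big((y-x)v(x+t(y-x))\big)dt.
\]
By \eqref{eq:harnack}, $v(T_I)\lesssim\rho(I,J)^{N(1-r)}v(T_J)$ if $l(J)\le l(I)$. By hypothesis, $v(T_j)\lesssim v(G_j)$. Since $Nr>d$, \eqref{eq:trace} and \eqref{eq:sums} yield
\begin{align*}
\nu(T_nv(T_n))&\le\sum_I|I|\,\tau\big(a_I^*v(T_I)\big)
\lesssim\sum_J\tau\big(\bar a_Jv(T_J)\big)\sum_{l(I)\ge l(J)}|I|\rho(I,J)^{-Nr}\\
&\lesssim\sum_j\nu\big(a_jv(T_j)\big)\lesssim\sum_j\nu\big(a_jv(G_j)\big)\le\frac1r\Big\|\sum_ja_j\Big\|_r^r.
\end{align*}
As $\delta\to0$, the left side increases to $\|T_n\|_r^r$.
\end{proof}

\subsection{Square functions}
A pair $(\phi,\Phi)$ of Schwartz functions is \emph{admissible} if $\widehat\Phi(0)=0$, if $\widehat\Phi$ does not vanish identically on any ray from the origin, and if
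\[
|\widehat\phi(\xi)|^2+\int_0^1|\widehat\Phi(\e\xi)|^2\frac{d\e}\e>0\quad\text{for all }\xi\in\R.
\]
As in \cite{XX}, let
\[
g_\Phi^c(f)(s)^2=\int_0^1|\Phi_\e*f(s)|^2\frac{d\e}\e,\qquad
s_\Phi^c(f)(s)^2=\int_0^1\!\!\int_{|t|<\e}|\Phi_\e*f(s+t)|^2\frac{dt\,d\e}{\e^{d+1}}.
\]

\begin{thm}\label{thm:square}
Let $0<p<2$ and let $(\phi,\Phi)$ be admissible. For all $f\in L_2(\N)$,
\[
\|s_\Phi^c(f)\|_p+\|\phi*f\|_p\approx\|g_\Phi^c(f)\|_p+\|\phi*f\|_p\approx\|(f_\ga)\|_{p,c}.
\]
\end{thm}

\begin{proof}
We attach to $f$ three sequences $(a_j)$. In the radial and conic sequences, $a_j$ is the part of $g_\Phi^c(f)^2$, respectively $s_\Phi^c(f)^2$, coming from $2^{-j-1}<\e\le2^{-j}$, and $|\phi*f|^2$ is added to $a_0$. In the wavelet sequence, $a_j=\sum_{\ga:\,I\in\D_j}|I|^{-1}\one_I|f_\ga|^2$. In each case $\sum_j\|a_j\|_1\lesssim\|f\|_2^2$.

Let $\B_I^0$ consist of the functions of $\B_I$ with mean zero if $l(I)<1$, and let $\B_I^0=\B_I$ if $l(I)=1$. We claim that each of the three sequences satisfies
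\begin{equation}\label{eq:dom}
|f(\varphi)|^2\lesssim\sum_{K\supset I}\frac{l(I)}{l(K)}a_K^*,\qquad\varphi\in\B_I^0.
\end{equation}
Put $\beta_J=|J||I|^{-1}\rho(I,J)^{-N}$ if $l(J)\le l(I)$. Otherwise put $\beta_J=\frac{l(I)}{l(K)}\rho(K,J)^{-N}$, with $K$ as in \eqref{eq:ao2}. Then $\sum_J\beta_J\lesssim1$, and it suffices to prove $|f(\varphi)|^2\lesssim\sum_J\beta_J\bar a_J$. For wavelets this follows from $f(\varphi)=\sum_\ga f_\ga\int w_\ga\varphi$, from \eqref{eq:ao1} and \eqref{eq:ao2}, and from the Cauchy--Schwarz inequality.

Consider the radial sequence. By admissibility and compactness, there are nonnegative $\chi_0\in C_c^\infty(\R)$ and $\chi\in C_c^\infty(\R\setminus\{0\})$ such that
\[
\omega(\xi)=\chi_0(\xi)|\widehat\phi(\xi)|^2+\int_0^1\chi(\e\xi)|\widehat\Phi(\e\xi)|^2\frac{d\e}\e
\]
is positive everywhere. This function is smooth, and homogeneous of degree $0$ for large $\xi$. Define $\widehat\psi=\chi_0\overline{\widehat\phi}/\omega$ and $\widehat{\Psi^\e}=\chi\overline{\widehat\Phi}/\omega(\cdot/\e)$. The $\Psi^\e$ form a bounded set of Schwartz functions, all their moments vanish, and
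\[
f=\psi*\phi*f+\int_0^1(\Psi^\e)_\e*\Phi_\e*f\,\frac{d\e}\e.
\]
Pair this identity with $\varphi$. By \eqref{eq:ao1} and \eqref{eq:ao2}, the coefficient of $\Phi_\e*f(t)\,dt\,d\e/\e$ is $O(\beta_J/|J|)$ for $t\in J$ and $l(J)/2<\e\le l(J)$. The same holds for the coefficient of $\phi*f(t)\,dt$ when $t\in J\in\D_0$. The Cauchy--Schwarz inequality gives the claim. Finally, by Fubini's theorem, the radial $\bar a_J$ is at most a constant times the sum of the conic $\bar a_{J'}$ over the cubes $J'\subset3J$ of the same size as $J$. So \eqref{eq:dom} holds for the conic sequence too.

Now let $a$ and $a'$ be any two of the sequences. For $s\in I\in\D_j$, $a_j'(s)$ is an integral of terms $|f(\varphi)|^2$, $\varphi\in\B_I^0$, against a measure of bounded mass. Hence \eqref{eq:dom} gives $a_0'+\dots+a_n'\lesssim T_n$, where $T_n$ is built from $a$. The case $a'=a$ is the hypothesis of Lemma \ref{lem:peetre}. Therefore $\|\sum a_j'\|_{p/2}\lesssim\|\sum a_j\|_{p/2}$.
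\end{proof}

\begin{defn}
For $0<p<2$, $\h_p^c(\R,\M)$ is the completion of the space of those $f\in L_2(\N)$ for which $\|f\|_{\h_p^c}=\|s_\Phi^c(f)\|_p+\|\phi*f\|_p$ is finite.
\end{defn}

The families $x$ with $\|x\|_{p,c}<\infty$ form a complete space, in which the finitely supported families with entries in $L_p(\M)\cap L_2(\M)$ are dense. By Theorem \ref{thm:square}, we may identify $\h_p^c$ with this space through $f=\sum_\ga f_\ga w_\ga$. Since $\|f_\ga\|_p\lesssim|I|^{1/2-1/p}\|f\|_{\h_p^c}$, \eqref{eq:ao1} shows that this series converges as an $L_p(\M)$-valued tempered distribution. A function $f\in L_1(\N)+L_\infty(\N)$ belongs to $\h_p^c$ when its family of coefficients does.

We set $\h_p^r=\{f^*:f\in\h_p^c\}$ and $\h_p=\h_p^c+\h_p^r$, with the sum quasi-norm. For $1\le p<2$ these are the spaces of \cite{XX}, by the characterization in \cite[Section 5]{XX} and the density of square integrable functions. For $p\ge2$ we keep the definitions of \cite{XX}. It is proved there (Section 5) that $\h_p=L_p(\N)$ for $1<p<\infty$.

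\section{Stopping times}\label{sec:stop}

\subsection{Definition}
A \emph{stopping time} is a family $q=(q_I)_{I\in\D}$ of projections of $\M$ such that $q_I\le q_J$ whenever $I\subset J$. Put $dq_I=q_{\widehat I}-q_I$, with $q_{\widehat I}=1$ for unit cubes. Then $1-q_I=\sum_{R\supset I}dq_R$, an orthogonal sum. We write $q_j=\sum_{I\in\D_j}\one_Iq_I$ and $q_\infty=\bigwedge_jq_j$. The \emph{size} of $q$ is
\[
\sz q=\nu(1-q_\infty)=\sum_I|I|\,\tau(dq_I).
\]
The size of a meet of stopping times is at most the sum of their sizes.

As in the noncommutative Calder\'on--Zygmund decomposition \cite{Pa}, stopping times can be dilated. For $\kappa\ge1$ let $q_I^{(\kappa)}=\bigwedge\{q_J:I\subset\kappa J\}$. This is a stopping time, and $1-q_\infty^{(\kappa)}\le\bigvee_R\one_{\kappa R}\,dq_R$. Thus
\begin{equation}\label{eq:dilate}
\sz{q^{(\kappa)}}\le\kappa^d\sz q,\qquad q_I^{(\kappa)}\le q_J\quad\text{if }\rho(I,J)\le\kappa.
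\end{equation}

Cuculescu's theorem \cite{Cu} says that, for positive $F\in L_1(\N)$ and $\la>0$, there is a stopping time with $\sz q\le\|F\|_1/\la$ and $q_I(|I|^{-1}\int_IF)q_I\le\la$ for all $I$. Now $|g_I^\eta|^2\le\int_{\kappa_0I}|g|^2$, and $\pm g_I^\eta\lesssim|I|^{-1/2}\int_{\kappa_0I}g$ if $g\ge0$. Dilating by $\kappa_0$, and splitting $g$ into four positive parts in the second case, we obtain stopping times such that, for all $I$ and $\eta$,
\begin{align}
\|g_I^\eta q_I\|&\le\la|I|^{1/2},&\sz q&\lesssim\la^{-2}\|g\|_2^2&&\text{if }g\in L_2(\N),\label{eq:weak2}\\
\|q_Ig_I^\eta q_I\|&\le\la|I|^{1/2},&\sz q&\lesssim\la^{-1}\|g\|_1&&\text{if }g\in L_1(\N).\label{eq:weak1}
\end{align}

\subsection{A logarithmic estimate}
Let $h(t)=t/(1+t)$.

\begin{lem}\label{lem:log}
Let $B\in L_0(\N)$ be positive. Let $\pi_k\le e_k$, $1\le k\le n$, be projections such that $e_{k+1}\le e_k-\pi_k$. Then
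\[
\sum_k\nu\big(\pi_k\,h(e_kBe_k)\,\pi_k\big)\le\nu\big(\log(1+B)\big).
\]
\end{lem}

\begin{proof}
Fix $0<t\le1$ and put $A=1+tB$. Let $Z_k$ be the inverse of $e_kAe_k$ in $e_k\N e_k$, so that $0\le Z_k\le e_k$. Set $y_k=A^{1/2}Z_k\pi_k$. For $k\le l$ we have $Z_l=e_kZ_l$, hence
\[
y_k^*y_l=\pi_kZ_k(e_kAe_k)Z_l\pi_l=\pi_kZ_l\pi_l.
\]
This is a contraction if $k=l$, and is zero if $k<l$. So the $y_k$ are contractions with orthogonal ranges, and $\sum_ky_ky_k^*\le1$. In other words, $\sum_kZ_k\pi_kZ_k\le A^{-1}$. Multiply on both sides by $B^{1/2}$ and take the trace. With $B_k=e_kBe_k$, we get
\[
\sum_k\nu\big(\pi_kB_k(1+tB_k)^{-2}\pi_k\big)\le\nu\big(B(1+tB)^{-1}\big).
\]
Integration over $t\in(0,1)$ gives the assertion.
\end{proof}

The next lemma converts arbitrary projections into adapted ones. The auxiliary stopping time $E$ will be needed in Lemma \ref{lem:radial}; note that its size does not enter the estimate.

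\begin{lem}\label{lem:adapt}
Let $\la>0$, let $E$ be a stopping time, and let $u_j$ and $x_j=\sum_{I\in\D_j}\one_Ix_I$ belong to $L_0(\N)$ for $j\ge0$. Assume that $\|(x_j-u_j)[E_j]\|\le\la$ for all $j$. Then there is a stopping time $q$ such that
\[
\|x_I[q_I\wedge E_I]\|\le24\la\quad\text{for all }I,\qquad
\sz q\lesssim\sup_n\widetilde m_{(u_j)_{j\le n}}(\la).
\]
\end{lem}

\begin{proof}
Assume $\la=1$. In the column case put $X_I=\frac16|x_I|^2$ and $U_j=|u_j|^2$. In the mixed case we treat real and imaginary parts separately and take the meet of the two stopping times; so we may assume that $x_I$ and $u_j$ are selfadjoint, and put $X_I=\frac16x_I$, $U_j=u_j$.

\emph{Construction.} Starting from $v_{\widehat I}=1$ for unit cubes, define
\[
e_I=v_{\widehat I}\wedge E_I,\qquad Y_I=e_IX_Ie_I,\qquad\pi_I=\one_{(2,\infty)}(|Y_I|),\qquad v_I=e_I-\pi_I.
\]
Let $q_I=1-\bigvee_{R\supset I}\pi_R$. By induction $v_I=q_I\wedge E_I$, and $\|v_IX_Iv_I\|\le2$. This gives the first assertion. Let $e_j,Y_j,\pi_j$ be the corresponding step functions. Since $\sz q\le\sum_j\nu(\pi_j)$, it remains to fix $n$ and prove $\sum_{j\le n}\nu(\pi_j)\lesssim\widetilde m(1)$, where $m=m_{(u_j)_{j\le n}}$. We may assume $\widetilde m(1)<\infty$.

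\emph{A majorant.} The following construction is of the kind used in \cite{CR}. Fix $\delta>0$. For each $l\ge0$ choose a projection that realizes $m(2^l)$ up to $\delta2^{-l}$, and let $z_l$ be the meet of those with index at least $l$. The $z_l$ increase to $1$ in measure, $\|z_lU_jz_l\|\le4^l$ for $j\le n$, and
\[
\sum_l\nu(1-z_l)\le\widetilde m(1)+4\delta.
\]
Put $b_0=z_0$, $b_l=z_l-z_{l-1}$ and $1+B=\sum_l32^lb_l$. For $\xi$ in the range of some $z_l$,
\[
|\langle U_j\xi,\xi\rangle|\le\Big(\sum_l4^l\|b_l\xi\|\Big)^2\le2\sum_l32^l\|b_l\xi\|^2.
\]
Hence $\pm U_j\le2(1+B)$. By the hypothesis, in both cases,
\begin{equation}\label{eq:major}
\pm E_jX_jE_j\le E_j(1+B)E_j\qquad(j\le n).
\end{equation}
Moreover, $\nu(\log(1+B))=\log32\,\sum_l\nu(1-z_l)$.

\emph{The estimate.} For $j\le n$ and $i\ge1$ let
\[
e_{j,i}=e_j\one_{[0,2^{i+1}]}(|Y_j|),\qquad\pi_{j,i}=\one_{(2^i,2^{i+1}]}(Y_j).
\]
Order these pairs by increasing $j$, and by decreasing $i$ for fixed $j$. Every finite subfamily then satisfies the hypothesis of Lemma \ref{lem:log}. Fix one pair $(e,\pi)=(e_{j,i},\pi_{j,i})$, and put $\mu=2^i$ and $Y=Y_je$. We have $eBe\ge0$, and $eBe\ge Y-e$ by \eqref{eq:major}. Therefore
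\[
eBe\ge Y':=\frac{Y-e}{5\mu}\ge-\frac e2.
\]
The operator $Y'$ commutes with $\pi$, and $Y'\pi\ge\pi/10$. As $h$ is operator increasing on $(-1,\infty)$, we get $\pi h(eBe)\pi\ge\pi h(Y')\pi\ge\pi/11$. Lemma \ref{lem:log} now gives $\sum_{j,i}\nu(\pi_{j,i})\le11\,\nu(\log(1+B))$. The same argument applies to $-Y_j$. Thus
\[
\sum_{j\le n}\nu(\pi_j)\le22\log32\,\big(\widetilde m(1)+4\delta\big),
\]
and we let $\delta\to0$.
\end{proof}

\subsection{Stopping times and square functions}
For a family $x=(x_\ga)_{\ga\in\Gamma}$ in $L_0(\M)$, define in each of the two cases
\[
D_x(\la)=\inf_q\Big\{\sz q+\la^{-2}\sum_\ga\|x_\ga[q_I]\|_2^2\Big\},\qquad
\|x\|_D^p=\int_0^\infty\la^{p-1}D_x(\la)\,d\la.
\]
We add a superscript $c$ when the column case must be singled out.

Suppose that $0<p<2$, $x\neq0$ and $\|x\|_D<\infty$. By \eqref{eq:cut}, $D_x$ does not vanish. For each $l\in\mathbb Z$ take a stopping time that realizes $D_x(2^l)$ up to a factor $2$. Let $q^i$ be the meet of those with $l\ge i$, and let $\delta_i=2\sum_{l\ge i}D_x(2^l)$. Then $q^i\le q^{i+1}$, and
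\begin{equation}\label{eq:levels}
\sz{q^i}\le\delta_i,\qquad\sum_\ga\|x_\ga[q_I^i]\|_2^2\le4^i\delta_i,\qquad\sum_{i\in\mathbb Z}2^{ip}\delta_i\lesssim\|x\|_D^p.
\end{equation}
In particular, $q_I^i\to1$ in measure as $i\to\infty$, and $x_\ga[q_I^i]\to0$ in $L_2$ as $i\to-\infty$. We put $e_I^i=q_I^{i+1}-q_I^i$.

\begin{prop}\label{prop:D}
Let $0<p<2$. Then $\|x\|_D$ is equivalent to the $\h_p^c$-quasi-norm of $\sum_\ga x_\ga w_\ga$ in the column case, and to its $\h_p$-quasi-norm in the mixed case.
\end{prop}

\begin{proof}
\emph{Column case.} Let $S^2$ be a finite partial sum of $\sum_\ga|I|^{-1}\one_I|x_\ga|^2$, with $S\ge0$. For any stopping time, $\|Sq_\infty\|_2^2\le\sum_\ga\|x_\ga q_I\|_2^2$. By \eqref{eq:cut} and Chebyshev's inequality, $n_S\le2D_x$. Hence $\|x\|_{p,c}\lesssim\|x\|_D$.

Conversely, suppose that the full square function $S$ belongs to $L_p(\N)$. Let $S_j^2$ be the partial sum over $l(I)\ge2^{-j}$, and $S_{-1}=0$. The $S_j$ are constant on the cubes of $\D_j$. Since $S_j^2\le S^2$, we have $m_{(S_j)}\le n_S$. Lemma \ref{lem:adapt}, with $E=1$ and $x_j=u_j=S_j$, gives $q$ such that $\|S_jq_j\|\le24\la$ and $\sz q\lesssim\widetilde n_S(\la)$. Summation by parts and \eqref{eq:cut} give
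\begin{align*}
\sum_{l(I)\ge2^{-n}}\|x_\ga q_I\|_2^2&=\sum_{j\le n}\big(\|S_jq_j\|_2^2-\|S_{j-1}q_j\|_2^2\big)\\
&=\|S_nq_n\|_2^2+\sum_{j<n}\|S_j(q_j-q_{j+1})\|_2^2
\lesssim\int_0^{24\la}\mu\,n_S(\mu)\,d\mu+\la^2\sz q.
\end{align*}
By \eqref{eq:hardy}, $\|x\|_D\lesssim\|S\|_p$.

\emph{Mixed case.} If $x=y+z$, taking meets of stopping times gives $D_x\le2D_y^c+2D_{z^*}^c$. This proves one inequality. For the other we use a triangular truncation, as in Randrianantoanina's work \cite{Ra1}. With the notation of \eqref{eq:levels}, set
\[
y_\ga=\sum_{i\in\mathbb Z}q_I^{i+1}x_\ga e_I^i,\qquad z_\ga=\sum_{i\in\mathbb Z}e_I^ix_\ga q_I^i.
\]
These series converge in $L_2$ at $-\infty$, by orthogonality, and in measure at $+\infty$, because the ranks of their tails tend to zero. The two terms of index $i$ add up to $x_\ga[q_I^{i+1}]-x_\ga[q_I^i]$, so $x=y+z$. Moreover,
\[
\|y_\ga q_I^n\|_2^2=\sum_{i<n}\|q_I^{i+1}x_\ga e_I^i\|_2^2\le\|q_I^nx_\ga q_I^n\|_2^2.
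\]
Hence $D_y^c(2^n)\le2\delta_n$, and likewise $D_{z^*}^c(2^n)\le2\delta_n$. The column case and \eqref{eq:levels} give $\|y\|_{p,c}+\|z^*\|_{p,c}\lesssim\|x\|_D$.
\end{proof}

\section{Maximal characterizations}\label{sec:max}

Throughout this section $f\in L_1(\N)+L_\infty(\N)$, and $\phi$ is a Schwartz function with $\int\phi\ne0$. We put $u_j=\phi_{2^{-j}}*f$ and $m=m_{(u_j)_{j\ge0}}$. To a cube $I\in\D_j$ we attach three sets of operators:
\[
\{f(\varphi):\varphi\in\B_I\},\qquad\{u_j(t):t\in I\},\qquad\{|I|^{-1/2}f_I^\eta:\eta\in\{0,1\}^d\}.
\]
For $0\le n\le\infty$, let $\sigma_n(\la)$ be the infimum of $\sz q$ over the stopping times such that $\|y[q_I]\|\le\la$ whenever $l(I)\ge2^{-n}$ and $y$ belongs to the first set. The second and third sets define $\sigma_n^{\rm nt}$ and $\sigma_n^{\rm w}$ in the same way. These are adapted distribution functions of the grand, nontangential and wavelet maximal functions. Clearly $\sigma_n^{\rm w}(C\la)\le\sigma_n(\la)$.

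\subsection{Radial and grand maximal functions}
We follow the plan of \cite{FS}, in which the radial maximal function controls the nontangential one up to a small multiple of a gradient term. The pointwise steps of that argument are replaced by Lemma \ref{lem:adapt}.

\begin{lem}\label{lem:grand}
For $\#\in\{{\rm nt},{\rm w}\}$ and $0\le n\le\infty$,
\[
\sigma_n(C\la)\le\sum_{l\ge0}2^{ld}\sigma_{n+l}^\#(2^{lM}\la).
\]
\end{lem}

\begin{proof}
Let $I\in\D_j$ and $\varphi\in\B_I$. We claim that $f(\varphi)=\sum_{l(J)\le l(I)}y_J$, where $y_J$ is an integral of operators attached to $J$ against a complex measure of mass $\lesssim|J||I|^{-1}\rho(I,J)^{-N}$.

For $\#={\rm w}$, expand $\varphi$ in the basis formed by the $w_J^0$, $J\in\D_j$, and the $w_J^\eta$ with $\eta\ne0$, $l(J)\le l(I)$. Then use \eqref{eq:ao1}. For $\#={\rm nt}$, take $\chi\in C_c^\infty$ equal to $1$ near $0$ and supported in a ball about $0$ on which $\widehat\phi\ne0$. Define $\widehat\psi=\chi/\widehat\phi$ and $\widehat\Psi=(\chi-\chi(2\,\cdot))/\widehat\phi$. All moments of $\Psi$ vanish, and
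\[
f=\psi_{2^{-j}}*u_j+\sum_{k>j}\Psi_{2^{-k}}*u_k.
\]
Pair with $\varphi$ and use \eqref{eq:ao1} again. In both cases the expansion of $\varphi$ converges in $L_1\cap L_\infty$, so the series for $f(\varphi)$ converges in $L_1(\M)+\M$.

Let $q^l$ be a stopping time as in the definition of $\sigma_{n+l}^\#(2^{lM}\la)$, and put $q=\bigwedge_l(q^l)^{(2^l)}$. Then $\sz q\le\sum_l2^{ld}\sz{q^l}$. Suppose $l(I)\ge2^{-n}$ and $l(J)\le l(I)$, and let $l$ be least with $\rho(I,J)\le2^l$. Then $l(J)\ge2^{-n-l}$ and $q_I\le q_J^l$. So $\|y[q_I]\|\le(2\rho(I,J))^M\la$ for every $y$ attached to $J$. Since $N-M=d+1$, \eqref{eq:sums} gives $\|f(\varphi)[q_I]\|\lesssim\la$.
\end{proof}

\begin{lem}\label{lem:radial}
For all integers $k,n\ge0$, with $C$ independent of $k$ and $n$,
\[
\sigma_n^{\rm nt}(C\la)\le\sigma_n(2^k\la)+C2^{kd}\,\widetilde m(\la).
\]
\end{lem}

\begin{proof}
Let $E$ be a stopping time as in the definition of $\sigma_n(2^k\la)$. Let $j\le n$ and $t\in I\in\D_j$. Each $2^{-j}\partial_iu_j(t)$ has the form $f(\varphi)$ with $\varphi\in C\B_I$. Hence, if $R\in\D_{j+k}$ and $R\subset I$,
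\begin{equation}\label{eq:osc}
\|(u_j(t)-u_j(c_R))[E_I]\|\lesssim\la\qquad(t\in R).
\end{equation}
For these $R$ put $x_R=u_j(c_R)$, and put $u'_{j+k}=u_j$. At all other levels let $x$ and $u'$ be zero. Define a stopping time $E'$ by $E'_R=E_I$, where $I$ is the $k$-th ancestor of $R$, and $E'_R=1$ if there is no such ancestor.

By \eqref{eq:osc}, Lemma \ref{lem:adapt} applies to $x,u',E'$ at level $C\la$. It gives $q$ with $\sz q\lesssim\widetilde m(\la)$ and $\|u_j(c_R)[q_R\wedge E_I]\|\lesssim\la$. Since $\rho(I,R)\le2^{k+1}$, the stopping time $q'=q^{(2^{k+1})}\wedge E$ satisfies $q'_I\le q_R\wedge E_I$. Using \eqref{eq:osc} once more, we get $\|u_j(t)[q_I']\|\lesssim\la$ for all $t\in I$. Finally, $\sz{q'}\le\sz E+2^{(k+1)d}\sz q$.
\end{proof}

\begin{prop}\label{prop:grand}
There are constants $c,C>0$ such that, for all $\la>0$,
\[
\sigma_\infty(C\la)\le CV(\la),\qquad\text{where }V(\la)=\sup_{\mu\ge c\la}(\mu/\la)^\theta m(\mu).
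\]
\end{prop}

\begin{proof}
We begin with a qualitative bound. Write $f=f_1+f_\infty$ with $f_1\in L_1(\N)$ and $f_\infty\in\N$. The operators $y=|I|^{-1/2}f_1(w_I^\eta)$ satisfy $\sum_{I\in\D_j}|I|\,\|y\|_1\lesssim\|f_1\|_1$. Remove the projections $\one_{(\la/2,\infty)}(|y|)$ for $l(I)\ge2^{-n}$. By Chebyshev's inequality, $\sigma_n^{\rm w}(\la)\le C_f(n+1)/\la$ once $\la\ge C\|f_\infty\|$. By Lemma \ref{lem:grand}, the same bound holds for $\sigma_n$ and large $\la$. Consequently, for finite $n$,
\[
U_n(\la)=\sup_{l\ge0,\ \mu\ge\la}2^{-l}(\mu/\la)^\theta\sigma_{n+l}(\mu)
\]
tends to $0$ as $\la\to\infty$.

Lemmas \ref{lem:grand} and \ref{lem:radial} give $c>0$, independent of $k$ and $n$, such that
\[
\sigma_n(\la)\le\sum_{l\ge0}2^{ld}\sigma_{n+l}(c2^{k+lM}\la)+C2^{kd}\sum_{l\ge0}2^{ld}\,\widetilde m(c2^{lM}\la).
\]
Recall that $M\theta\ge d+2$. The last sum is $\lesssim V(\la)$. If $c2^k\ge2$, the first sum is at most
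\[
\sum_{l\ge0}2^{l(d+1)}(c2^{k-1+lM})^{-\theta}\,U_n(2\la)\le2(c2^{k-1})^{-\theta}U_n(2\la).
\]
Fix $k$ so large that the last coefficient is at most $\frac12$. Then $\sigma_n(\la)\le\frac12U_n(2\la)+CV(\la)$ for all $n$ and $\la$. For $\mu\ge\la$ we have
\[
2^{-l}(\mu/\la)^\theta U_{n+l}(2\mu)\le U_n(2\la),\qquad(\mu/\la)^\theta V(\mu)\le V(\la).
\]
Hence $U_n(\la)\le\frac12U_n(2\la)+CV(\la)$. Iterating, and using $U_n(2^i\la)\to0$, we obtain $\sigma_n(\la)\le2CV(\la)$ for every finite $n$.

To pass to $n=\infty$, fix $\eta$ and let $x_I=|I|^{-1/2}f_I^\eta$. For every finite $n$,
\[
m_{(x_j)_{j\le n}}(C\la)\le\sigma_n(\la)\lesssim V(\la),
\]
and $\widetilde V\lesssim V$. Apply Lemma \ref{lem:adapt} with $E=1$ and with $x_j$ in the role of $u_j$, and take the meet over $\eta$. This gives $\sigma_\infty^{\rm w}(C\la)\lesssim V(\la)$. Lemma \ref{lem:grand} completes the proof.
\end{proof}

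\subsection{Maximal functions and square functions}
We write $D_f$ for the function $D_x$ of the family $x=(f_\ga)$.

\begin{prop}\label{prop:maxD}
For all $\la>0$,
\[
\sigma_\infty^{\rm w}(\la)\lesssim D_f(\la)\lesssim\frac1{\la^2}\int_0^\la\mu\,\sigma_\infty^{\rm w}(\mu)\,d\mu.
\]
\end{prop}

\begin{proof}
Let $q$ be a stopping time such that $g=\sum_\ga f_\ga[q_I]w_\ga$ belongs to $L_2(\N)$. Each $w_I^\eta$ is a finite combination of basis elements whose cubes $J$ satisfy $l(J)\ge l(I)$ and $\kappa_0J\cap\kappa_0I\ne\emptyset$. For these cubes $\rho(I,J)\le3\kappa_0$. Hence $f_I^\eta[e]=g_I^\eta[e]$ for every projection $e\le q_I^{(3\kappa_0)}$. Take the meet of $q^{(3\kappa_0)}$ with the stopping time given by \eqref{eq:weak2} for $g$. We get $\sigma_\infty^{\rm w}(\la)\lesssim\sz q+\la^{-2}\|g\|_2^2$, which is the first inequality.

For the second, suppose that $H=\int_0^\la\mu\,\sigma_\infty^{\rm w}(\mu)d\mu$ is finite. Let $q^0$ be a stopping time as in the definition of $\sigma_\infty^{\rm w}(\la)$, and put $q=(q^0)^{(9\kappa_0)}$. Define
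\[
A_j=\sum_{I\in\D_j}\|f_I^0[q_I]\|_2^2,\qquad B_j=\sum_{I\in\D_j}\sum_{\eta\in\{0,1\}^d}\|f_I^\eta[q_I]\|_2^2.
\]
By \eqref{eq:cut}, the distribution functions of the operators $|J|^{-1/2}f_J^0$, summed over $J\in\D_j$ with weights $|J|$, are at most $2\sigma_\infty^{\rm w}$. Hence
\begin{equation}\label{eq:level}
\sum_{J\in\D_j}\|f_J^0[q_J^0]\|_2^2\le4H.
\end{equation}
In particular $A_j\le4H$.

For $I\in\D_j$ and $J\in\D_{j+1}$ let $O_{I\eta,J}=\int w_I^\eta w_J^0$. This is a real orthogonal matrix, and $f_I^\eta=\sum_JO_{I\eta,J}f_J^0$. Its entries vanish unless $|c_I-c_J|_\infty\le\kappa_0l(I)$, in which case we call $I$ and $J$ close. If $J$ and $J'$ are both close to $I$, then $q_I$ and $q_J$ are below $q^0_J\wedge q_{J'}^0$ by \eqref{eq:dilate}. Using $\sum_{I,\eta}O_{I\eta,J}O_{I\eta,J'}=\delta_{J,J'}$, we obtain
\[
B_j-A_{j+1}=\sum_{I,\eta,J,J'}O_{I\eta,J}O_{I\eta,J'}
\Big\{\tau\big(f_J^0[q_I]^*f_{J'}^0[q_I]\big)-\tau\big(f_J^0[q_J]^*f_{J'}^0[q_J]\big)\Big\}.
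\]
All sums converge absolutely, by \eqref{eq:level}. The four operators inside the braces have norm at most $\la|J|^{1/2}$. Replacing $q_I$ by $q_J$ changes each of them by an operator of rank at most $2\rk(q_I-q_J)$. Therefore
\[
|B_j-A_{j+1}|\lesssim\la^2\sum_{I,J\text{ close}}|I|\rk(q_I-q_J).
\]
Now $\rk(q_I-q_J)\le\sum\tau(dq_R)$, the sum being over the cubes $R$ that contain exactly one of $I$ and $J$. Fix $R\in\D_k$. It contributes only if $j\ge k-1$ and $I$ lies within $C2^{-j}$ of the boundary of $R$. For given $j$, these cubes $I$ have total measure $\lesssim2^{k-j}|R|$. Summing over $j$ and $R$, we get
\[
\sum_j|B_j-A_{j+1}|\lesssim\la^2\sum_R|R|\,\tau(dq_R)\lesssim\la^2\sz{q^0}.
\]
It follows that, for every $n$,
\[
\sum_{l(I)\ge2^{-n}}\|f_\ga[q_I]\|_2^2=A_0+\sum_{j\le n}(B_j-A_j)=A_{n+1}+\sum_{j\le n}(B_j-A_{j+1})\lesssim H+\la^2\sz{q^0}.
\]
Take the infimum over $q^0$, and note that $\la^2\sigma_\infty^{\rm w}(\la)\le2H$.
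\end{proof}

We arrive at the main theorem of the paper.

\begin{thm}\label{thm:max}
Let $\phi$ be a Schwartz function with $\int\phi\ne0$, and let $f\in L_1(\N)+L_\infty(\N)$.
\begin{enumerate}[\rm(1)]
\item For $0<p<\infty$, $f\in\h_p(\R,\M)$ if and only if $(\phi_\e*f)_{0<\e\le1}\in\Lambda_p(\ell_\infty)$, and
\[
\|f\|_{\h_p}\approx\|(\phi_\e*f)_{0<\e\le1}\|_{\Lambda_p(\ell_\infty)}.
\]
\item For $0<p<2$, $f\in\h_p^c(\R,\M)$ if and only if $(\phi_\e*f)_{0<\e\le1}\in\Lambda_p(\ell_\infty^c)$, and
\[
\|f\|_{\h_p^c}\approx\|(\phi_\e*f)_{0<\e\le1}\|_{\Lambda_p(\ell_\infty^c)}.
\]
\end{enumerate}
Both statements remain true if $\e$ is restricted to the numbers $2^{-j}$. They also remain true for the larger family of all $\varphi_\e*f(\cdot+t)$, where $|t|\le\e\le1$ and $\varphi$ ranges over a bounded set of Schwartz functions containing $\phi$. The constants do not depend on $\M$.
\end{thm}

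\begin{proof}
Let $u$ be any of these families. If $s\in I$ and $l(I)/2<\e\le l(I)$, then $\varphi_\e*f(s+t)$ has the form $f(\varphi')$ with $\varphi'\in C\B_I$. Using the projection $q_\infty$, we get $m(C\la)\le m_u(C\la)\le\sigma_\infty(\la)$. By Proposition \ref{prop:grand}, Lemma \ref{lem:grand} and \eqref{eq:hardy}, the functions $m$, $m_u$, $\sigma_\infty$ and $\sigma_\infty^{\rm w}$ have equivalent integrals against $\la^{p-1}d\la$. For $p<2$, both assertions now follow from Propositions \ref{prop:maxD} and \ref{prop:D} and from \eqref{eq:hardy}.

It remains to prove (1) for $p\ge2$, where $\h_p=L_p(\N)$. Apply \eqref{eq:weak1} to $g=f\one_{(\la,\infty)}(|f|)$. This gives $\sigma_\infty^{\rm w}(C\la)\lesssim\|g\|_1/\la$, and integration yields $\|u\|_{\Lambda_p(\ell_\infty)}\lesssim\|f\|_p$. Conversely, $n_{u_j}\le2m$ by \eqref{eq:cut}, and $u_j$ tends weakly to $(\int\phi)f$. Hence $\|f\|_p\lesssim\|u\|_{\Lambda_p(\ell_\infty)}$.
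\end{proof}

Recall that $\|u\|_{L_p(\ell_\infty)}$ is the infimum of $\|a\|_{2p}\|b\|_{2p}$ over the factorizations $u_i=ay_ib$ with $\|y_i\|\le1$. Normalize so that $\|a\|_{2p}=\|b\|_{2p}$. The projection $\one_{[0,\sqrt\la]}(|a^*|)\wedge\one_{[0,\sqrt\la]}(|b|)$ shows that $m_u(\la)\le n_a(\sqrt\la)+n_b(\sqrt\la)$. So we obtain the following consequence.

\begin{cor}\label{cor:strong}
For $0<p<\infty$ and $f$, $\phi$ as above, $\|f\|_{\h_p}\lesssim\|(\phi_\e*f)_{0<\e\le1}\|_{L_p(\ell_\infty)}$.
\end{cor}

\subsection{Optimality}
The examples below use the triangular matrix, in the spirit of the martingale counterexample of \cite{JX}.

\begin{prop}\label{prop:sharp}
Let $\M=B(\ell_2)$. Let $\widehat\phi\in C_c^\infty$ be radial, equal to $1$ for $|\xi|\le2$ and to $0$ for $|\xi|\ge3$.
\begin{enumerate}[\rm(1)]
\item If $p\ge2$, the inequality $\|(\phi_\e*f)_{0<\e\le1}\|_{\Lambda_p(\ell_\infty^c)}\lesssim\|f\|_{\h_p^c}$ is false.
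\item If $p\le1$, the inequality $\|(\phi_\e*f)_{0<\e\le1}\|_{L_p(\ell_\infty)}\lesssim\|f\|_{\h_p^c}$ is false. In particular, Corollary \ref{cor:strong} cannot be reversed.
\end{enumerate}
\end{prop}

\begin{proof}
Take a Schwartz function $\chi$ with spectrum in $\{|\xi|\le\frac12\}$ and $|\chi|\ge1$ on a unit cube $Q$. Put
\[
\chi_k(s)=\chi(s)\exp(2\pi{\rm i}4^ks_1),\qquad F=\sum_{k=1}^n\chi_k\,e_{1k},\qquad G=\sum_{k=1}^n\chi_k\,e_{k1}.
\]
Convolution with $\phi_{4^{-j}}$ keeps the terms with $k\le j$ and annihilates the others. Let $\widehat\Phi$ be radial, smooth, and nonzero exactly for $1<|\xi|<2$. The pair $(\phi,\Phi)$ computes the $\h_p^c$-quasi-norm, by Theorem \ref{thm:square} for $p<2$ and by \cite[Section 5]{XX} for $p\ge2$. For each $\e$ at most one $\Phi_\e*\chi_k$ is nonzero. The scalar functions $g_k=g_\Phi^c(\chi_k)$ decay rapidly, uniformly in $k$. Thus $g_\Phi^c(F)=\sum_kg_ke_{kk}$ and $g_\Phi^c(G)=(\sum_kg_k^2)^{1/2}e_{11}$, so that
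\[
\|F\|_{\h_p^c}\lesssim n^{1/p},\qquad\|G\|_{\h_p^c}\lesssim n^{1/2}.
\]

(1) Let $1\le\la\le\sqrt n/4$ and $b=\lceil8\la^2\rceil$. Suppose that $\|(\phi_{4^{-j}}*F)e\|\le\la$ for all $j$. Cut the row $F(s)$ into $\lfloor n/b\rfloor$ blocks $v_i$ of $b$ consecutive terms. For almost every $s\in Q$ these rows are orthogonal, $\|v_i\|^2\ge b$, and $\|v_ie(s)\|\le2\la$. Hence $\operatorname{tr}(1-e(s))\ge\frac12\lfloor n/b\rfloor\gtrsim n/\la^2$. So the $p$-th power of the maximal quasi-norm is $\gtrsim n\int_1^{\sqrt n/4}\la^{p-3}d\la$. This is not $O(n)$ when $p\ge2$.

(2) Suppose that $\phi_{4^{-j}}*G=ay_jb$ with $\|y_j\|\le1$. For $s\in Q$, form the matrix whose $j$-th column, $1\le j\le n$, is the first column of $\phi_{4^{-j}}*G(s)$. It equals $\operatorname{diag}(\chi_k(s))\Delta_n$, where $\Delta_n$ is the triangular $n\times n$ matrix of ones. It also equals $a(s)Y$, with $\|Y\|_2\le\sqrt n\,\|b(s)\|$. The singular values of $\Delta_n$ are comparable to $n/k$, so $\|\Delta_n\|_1\gtrsim n\log n$. Therefore, for $p\le1$,
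\[
\|a(s)\|_{2p}\|b(s)\|_{2p}\ge\|a(s)\|_2\|b(s)\|\gtrsim\sqrt n\log n.
\]
Integrating the $p$-th power over $Q$ gives $\|a\|_{2p}\|b\|_{2p}\gtrsim\sqrt n\log n$.
\end{proof}

\section{The atomic decomposition}\label{sec:atom}

In this section $0<p\le1$ and $k_p=\lfloor d(1/p-1)\rfloor$. The following atoms are Euclidean counterparts of the martingale atoms of \cite{BCPY,CRX}.

\begin{defn}
An \emph{$\h_p^c$-atom} is a function $a\in L_2(\N)$ for which there are a cube $Q$ and a projection $e\in\M$, with $0<\tau(e)<\infty$, such that
\begin{itemize}
\item $a$ is supported in $Q$, and $a=ae$;
\item $\|a\|_2\le(|Q|\tau(e))^{1/2-1/p}$;
\item if $l(Q)<1$, then $\int a(s)s^\alpha ds=0$ for $|\alpha|\le k_p$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:atom}
Let $0<p\le1$. The space $\h_p^c(\R,\M)$ consists exactly of the sums $f=\sum_k\la_ka_k$, where the $a_k$ are $\h_p^c$-atoms and $\sum_k|\la_k|^p<\infty$. The series converges in $\h_p^c$, and
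\[
\|f\|_{\h_p^c}\approx\inf\Big(\sum_k|\la_k|^p\Big)^{1/p}.
\]
\end{thm}

\begin{proof}
Let $a$ be an atom. If $a_\ga\ne0$ and $l(I)\le l(Q)$, then $I\subset(\kappa_0+2)Q$. So these coefficients form a square function of rank $\lesssim|Q|\tau(e)$ and of $L_2$-norm at most $\|a\|_2$. By \eqref{eq:holder} their contribution is bounded. If $l(I)>l(Q)$, then $l(Q)<1$, and each generation contains boundedly many nonzero coefficients. Taylor's formula gives
\[
\|a_\ga\|_2\lesssim(|Q|/|I|)^{1/2}\big(l(Q)/l(I)\big)^{k_p+1}\|a\|_2.
\]
By \eqref{eq:holder}, $|I|^{1/p-1/2}\|a_\ga\|_p\lesssim(l(Q)/l(I))^{k_p+1-d(1/p-1)}$. The exponent is positive, so $\|(a_\ga)\|_{p,c}\lesssim1$. The $p$-triangle inequality now gives one half of the theorem.

Conversely, let $0\neq f\in\h_p^c$. By Proposition \ref{prop:D}, we may use the stopping times \eqref{eq:levels} for $x=(f_\ga)$ in the column case. For $i\in\mathbb Z$ and $R\in\D$, set
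\begin{equation}\label{eq:pieces}
b_{i,R}=\sum_{\ga:\,I\subset R}f_\ga\,e_I^i\,dq_R^i\;w_\ga,\qquad
\la_{i,R}=\big(|\kappa_0R|\,\tau(dq_R^i)\big)^{1/p-1/2}\|b_{i,R}\|_2.
\end{equation}
Since $e_I^i\le1-q_I^i=\sum_{R\supset I}dq_R^i$, an orthogonal sum, we have
\[
\sum_R\|b_{i,R}\|_2^2=\sum_\ga\|f_\ga e_I^i\|_2^2\le4^{i+1}\delta_i.
\]
The function $b_{i,R}$ is supported in $\kappa_0R$, satisfies $b_{i,R}=b_{i,R}\,dq_R^i$, and has the required vanishing moments if $l(R)<1$. So it is $\la_{i,R}$ times an atom, or zero. By H\"older's inequality,
\[
\sum_R\la_{i,R}^p\le\big(\kappa_0^d\sz{q^i}\big)^{1-p/2}\big(4^{i+1}\delta_i\big)^{p/2}\lesssim2^{ip}\delta_i.
\]
Hence $\sum_{i,R}\la_{i,R}^p\lesssim\|f\|_{\h_p^c}^p$, and $\sum_{i,R}b_{i,R}$ converges in $\h_p^c$. Its coefficient of index $\ga$ is $\sum_if_\ga e_I^i=f_\ga$.
\end{proof}

If also $f\in L_2(\N)$, the iterated series $\sum_i\sum_Rb_{i,R}$ converges to $f$ in $L_2(\N)$, by orthogonality. We use this to return to the original definition in \cite{XX}. Let $\rP$ be the Poisson kernel, and let $s^c(f)$ be the conic square function $s_\Phi^c(f)$ with $\Phi_\e=\e\,\partial_\e\rP_\e$.

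\begin{cor}\label{cor:Poisson}
If $d/(d+1)<p\le1$, then
\[
\|f\|_{\h_p^c}\approx\|s^c(f)\|_p+\|\rP*f\|_p\quad\text{for all }f\in L_2(\N).
\]
This fails for $p\le d/(d+1)$.
\end{cor}

\begin{proof}
If $p\le d/(d+1)$, then $\rP*\one_{[0,1]^d}\notin L_p(\R)$, which proves the last assertion. Let $p>d/(d+1)$. Let $\mathsf k$ be a kernel with values in a Hilbert space $H$ and with bounded Fourier transform, such that
\[
\|\nabla\mathsf k(s)\|_H\lesssim|s|^{-d-1}\quad(s\ne0),\qquad\|\mathsf k(s)\|_H\lesssim|s|^{-d-1}\quad(|s|\ge1).
\]
We claim that, for $f\in L_2(\N)$,
\begin{equation}\label{eq:CZ}
\|\mathsf k*f\|_{L_p(\N;H^c)}\lesssim\|f\|_{\h_p^c}.
\end{equation}
By the remark above, it suffices to consider an atom $a$. On $4Q$ use $L_2$-boundedness and \eqref{eq:holder}. For $i\ge2$, the $L_2$-norm of $\mathsf k*a$ on $2^{i+1}Q\setminus2^iQ$ is $\lesssim2^{-i(1+d/2)}\|a\|_2$. Here we use the cancellation if $l(Q)<1$, and the size condition otherwise. By \eqref{eq:holder}, this set contributes $\lesssim2^{i(d-p(d+1))}$ to the $p$-th power of the quasi-norm. The sum over $i$ converges, and \eqref{eq:CZ} follows.

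Both $\rP$ and the kernel of $s^c$ satisfy these conditions, since
\[
|D_s^\alpha\,\e\partial_\e\rP_\e(s+t)|\lesssim\e(\e+|s|)^{-d-1-|\alpha|}\qquad(|t|<\e).
\]
This proves one inequality.

For the converse, choose $\widehat\Psi\in C_c^\infty(\R\setminus\{0\})$ with $\int_0^\infty(\widehat\Psi\widehat\Phi)(\e\xi)\,d\e/\e=1$ for $\xi\ne0$. Put
\[
f_1=\int_0^1\Psi_\e*\Phi_\e*f\,\frac{d\e}\e,\qquad f_0=f-f_1.
\]
Let $(a_j)$ be the conic sequence of $s^c(f)^2$. The proof of \eqref{eq:dom} gives that inequality for $f_1(\varphi)$ and this sequence. By Fubini's theorem, $a_j\lesssim a_I^*$ on $I\in\D_j$. So Lemma \ref{lem:peetre} applies and yields $\|f_1\|_{\h_p^c}\lesssim\|s^c(f)\|_p$.

The spectrum of $f_0$ lies in a fixed ball. For functions $g$ with spectrum in that ball, $\|g\|_{\h_p^c}\approx\|g\|_p$: apply Theorem \ref{thm:square} to an admissible pair whose Fourier transforms equal $1$ and $0$ on the ball. Let $\widehat{\mathsf k}(\xi)=\chi(\xi)e^{2\pi|\xi|}$, where $\chi\in C_c^\infty$ equals $1$ on the ball. A dyadic decomposition of $\widehat{\mathsf k}$ near the origin shows that $|\mathsf k|+|\nabla\mathsf k|\lesssim(1+|s|)^{-d-1}$. Since $f_0=\mathsf k*\rP*f_0$, two applications of \eqref{eq:CZ} give
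\[
\|f_0\|_{\h_p^c}\approx\|f_0\|_p\lesssim\|\rP*f_0\|_{\h_p^c}\approx\|\rP*f_0\|_p\lesssim\|\rP*f\|_p+\|f_1\|_{\h_p^c}.\qedhere
\]
\end{proof}

\section{The dual space of $\h_p^c$ for $0<p<1$}\label{sec:dual}

Let $0<p<1$ and $\beta=d(1/p-1)$. For a Banach space $X$, let $\mathcal C^\beta(\R;X)$ be the space of continuous functions $g:\R\to X$ such that
\[
\|g\|_{\mathcal C^\beta}=\sup_s\|g(s)\|_X+\sup_{s,\,t\ne0}|t|^{-\beta}\big\|\Delta_t^{\lfloor\beta\rfloor+1}g(s)\big\|_X<\infty,
\]
where $\Delta_tg=g(\cdot+t)-g$. For scalar functions, the map $g\mapsto(|I|^{-1/2-\beta/d}g_\ga)_\ga$ is an isomorphism of $\mathcal C^\beta$ onto $\ell_\infty(\Gamma)$; see \cite[Chapter 6]{Me}. The same holds for $X$-valued functions. Indeed, the wavelet series converges uniformly in $X$, and both norms can be computed by composing with linear functionals. Note that $1/2+\beta/d=1/p-1/2$.

\begin{lem}\label{lem:besov}
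For $f\in\h_p(\R,\M)$,
\[
\sum_\ga|I|^{1/p-1/2}\|f_\ga\|_p\lesssim\|f\|_{\h_p}.
\]
\end{lem}

\begin{proof}
By Minkowski's inequality in $\ell_{1/p}$, the $p$-th power of the left side is countably subadditive in $f$. It is also invariant under adjoints. So it suffices to bound the left side by $C\la_{i,R}$ when $f$ is one of the functions $b_{i,R}$ of \eqref{eq:pieces}. By \eqref{eq:holder} and the Cauchy--Schwarz inequality, it is then at most
\[
\tau(dq_R^i)^{1/p-1/2}\Big(2^d\sum_{I\subset R}|I|^{2/p-1}\Big)^{1/2}\|b_{i,R}\|_2.
\]
Since $2/p-1>1$, the inner sum is $\lesssim|R|^{2/p-1}$.
\end{proof}

\begin{thm}\label{thm:dual}
Let $0<p<1$. Then, with equivalent norms,
\[
\h_p^c(\R,\M)^*=\h_p^r(\R,\M)^*=\h_p(\R,\M)^*=\mathcal C^{d(1/p-1)}\big(\R;L_p(\M)^*\big).
\]
The functional associated with $g$ is $\ell_g(f)=\int_{\R}\langle g(s),f(s)\rangle\,ds$ on finite wavelet sums $f$ with coefficients in $L_p(\M)$.
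\end{thm}

\begin{proof}
Such sums are dense in each of the three spaces. For $g\in\mathcal C^\beta(\R;L_p(\M)^*)$, Lemma \ref{lem:besov} gives
\[
|\ell_g(f)|\le\sum_\ga\|g_\ga\|_{L_p(\M)^*}\|f_\ga\|_p\lesssim\|g\|_{\mathcal C^\beta}\|f\|_{\h_p}.
\]
So $\ell_g$ is bounded on all three spaces. Conversely, let $\ell$ be bounded on one of them, and define $g_\ga(x)=\ell(xw_\ga)$ for $x\in L_p(\M)$. The quasi-norm of $xw_\ga$ is $\lesssim|I|^{1/p-1/2}\|x\|_p$. Hence $\|g_\ga\|_{L_p(\M)^*}\lesssim|I|^{1/p-1/2}\|\ell\|$. Thus $g=\sum_\ga g_\ga w_\ga$ satisfies $\|g\|_{\mathcal C^\beta}\lesssim\|\ell\|$ and $\ell=\ell_g$. It is unique, because $\ell$ determines its coefficients.
\end{proof}

\begin{cor}
Let $0<p<1$. If $\M=B(H)$ with its usual trace, then $\h_p^c(\R,\M)^*=\mathcal C^{d(1/p-1)}(\R;B(H))$. If $\M$ has no minimal projection, then $\h_p^c(\R,\M)^*=\{0\}$.
\end{cor}

\begin{proof}
In the first case $L_p(\M)^*=B(H)$, by the singular value decomposition. In the second, split a projection $e$ of finite trace into $n$ projections of equal trace. For $\ell\in L_p(\M)^*$ this gives $|\ell(e)|\le n^{1-1/p}\tau(e)^{1/p}\|\ell\|$, which tends to $0$. So $L_p(\M)^*=\{0\}$.
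\end{proof}

\end{document}
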